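\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\hatg}{\hat{\mathcal{G}}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
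\newcommand{\jx}{\langle x\rangle}
\newcommand{\nm}[2]{\|#1\|_{(#2)}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\indep}{\mathrel{\perp\mkern-10mu\perp}}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\dv}{div}

\title{Testable Constraints in Stationary Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much of the causal graph of a diffusion can be tested from samples of its stationary distribution, and find a sharp threshold at one derivative of the density. In every H\"older norm of order $\alpha<1$, the closure of the model depends only on the transitive closure of the graph. In particular, a directed path or a directed cycle approximates every smooth, rapidly decreasing density. In the $C^1$ norm, the model of every graph without $2$-cycles, other than a complete acyclic graph, is nowhere dense, and acyclic drifts depend continuously on their densities. Accordingly, no test of a path or a cycle has power over a H\"older ball of order $\alpha<1$, whereas consistent tests exist for $\alpha>1$. We also determine the weak closure of the model for every directed graph. It is cut out by conditional independence exactly when the trek graph has no induced path on four nodes. Otherwise the stationary distributions obey Bell inequalities.
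\end{abstract}

\maketitle

\section{Introduction}

Let $\{\mathbb{X}(t)\}_{t\ge0}$ be a stationary solution in $\rr^n$ of the It\^o equation
\begin{equation}\label{eq:sde}
\mathrm{d}\mathbb{X}(t)=f(\mathbb{X}(t))\dd t+D\dd\mathbb{W}(t),
\end{equation}
where $D$ is diagonal and invertible, and put $C=DD^T$. In causal modeling with stationary diffusions \cite{VH,Lorch}, a directed graph records which coordinates enter which components of the drift $f$, and the data are independent draws from the law of $\mathbb{X}(0)$. The basic question is what such data can say about the graph. Boege, Drton, Hollering, Lumpp, Misra and Schkoda \cite{Boege} settled the part of this question that concerns conditional independence. Here we consider constraints of any kind. A constraint can be tested only if it survives passage to the limit, so our object is the \emph{closure} of the set of stationary distributions.

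We adopt the framework of \cite{Boege}. A directed graph $\cg$ has vertex set $V=[n]$ and contains all self-loops, which do not count as cycles. Thus the sets $\Pa(i)$ of parents and $\An(i)$ of ancestors contain $i$. A map $f:\rr^n\to\rr^n$ is \emph{$\cg$-sparse} if each $f_i$ depends only on $x_{\Pa(i)}$. It is \emph{$\cg$-compatible} if, in addition, it is Lipschitz and the generator $\cl=\sum_i(\frac12c_{ii}\partial_i^2+f_i\partial_i)$ admits a nonnegative $C^2$ function $U$ with $U\to\infty$ and $\limsup\cl U<0$ as $|x|\to\infty$. Then \eqref{eq:sde} has a unique stationary density. The \emph{trek graph} $\hatg$ joins two nodes if they have a common ancestor. By \cite[Theorem 1.2]{Boege}, $X_I\indep X_J\mid X_K$ holds for all compatible drifts and all $C$ exactly when $V\setminus(I\cup J\cup K)$ separates $I$ from $J$ in $\hatg$.

\begin{definition}
A drift is \emph{regular} if $f(x)=-x+b(x)$, where $b$ is smooth and bounded together with each of its derivatives. Fix $C$, and let $\cp_\cg$ be the set of stationary densities of regular $\cg$-sparse drifts. Let $\cp_\cg^+\supseteq\cp_\cg$ be the set of stationary densities of all $\cg$-compatible drifts, with all positive definite diagonal diffusion matrices.
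\end{definition}

Let $\cd$ be the set of probability densities in the Schwartz class; it contains $\cp_\cg$. With $\jx=(1+|x|^2)^{1/2}$, we measure distances in the weighted H\"older norms
\[
\nm{u}{\alpha}=\|\jx^{n+1}u\|_{C^\alpha(\rr^n)},\qquad\alpha\ge0,
\]
where integer $\alpha$ refers to bounded continuous derivatives. Each of these norms dominates the total variation distance. The \emph{transitive closure} $\cg^*$ has an edge $i\to j$ whenever $i\in\An_\cg(j)$. A directed acyclic graph (DAG) is \emph{complete} if any two nodes are adjacent. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cg$ be a directed graph on $V=[n]$.
\begin{enumerate}[label=(\roman*),itemsep=0.3em]
\item Let $0\le\alpha<1$. Then $\cp_\cg$ and $\cp_{\cg^*}$ have the same closure in $(\cd,\nm{\cdot}{\alpha})$. If some directed walk in $\cg$ visits every node, then $\cp_\cg$ is dense in $(\cd,\nm{\cdot}{\alpha})$.
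\item Let $\alpha\ge1$. Suppose that $\cg$ has no $2$-cycles and is not a complete DAG, or that $\Pa(i)\ne V$ for all $i$. Then $\cp_\cg^+\cap\cd$ is nowhere dense in $(\cd,\nm{\cdot}{\alpha})$.
\item Let $\ch$ be a DAG that contains $\cg$, and let $f$ be a regular $\ch$-sparse drift. Its stationary density lies in the $\nm{\cdot}{1}$-closure of $\cp_\cg$ if and only if $f$ is $\cg$-sparse.
\end{enumerate}
\end{theorem}

Thus direct and indirect effects cannot be told apart with less than one derivative. For a DAG, part (iii) with $\ch=\cg^*$ shows that one derivative tells them apart in every instance.

\begin{example}\label{ex:path}
Let $n\ge3$ and let $\cg$ be the path $1\to2\to\dots\to n$ or the cycle obtained by adding $n\to1$. Then $\cp_\cg$ is dense in $(\cd,\nm{\cdot}{\alpha})$ for $\alpha<1$ and nowhere dense for $\alpha\ge1$. The mechanism behind the first statement is visible for $n=3$ and $C=2I$. We would like to add a term $a(x_1)g(x_2,x_3)$ to $f_3$, but the edge $1\to3$ is missing. Instead we add
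\[
-\tfrac2\eta\,a(x_1)\sin(\lambda x_2)\ \text{ to } f_2,\qquad
\eta\lambda\,g(x_2,x_3)\cos(\lambda x_2)\ \text{ to } f_3 .
\]
The first term imprints on the density a ripple of relative size $\frac{2}{\eta\lambda}a(x_1)\cos(\lambda x_2)$. Averaged against this ripple, the second term becomes $a(x_1)g(x_2,x_3)$. As $\lambda\to\infty$, the ripple tends to zero in $C^\alpha$ precisely when $\alpha<1$.
\end{example}

The threshold governs hypothesis testing. The \emph{size} of a test is the supremum of its rejection probability over the null hypothesis.

\begin{corollary}\label{cor:test}
Fix $\alpha,M>0$, and consider tests of $H_0=\{p\in\cp_\cg:\nm{p}{\alpha}\le M\}$ based on $N$ independent observations. Let $q\in\cd$ satisfy $\nm{q}{\alpha}<M$.
\begin{enumerate}[label=(\alph*),itemsep=0.3em]
\item Let $\alpha<1$. Suppose that $q\in\cp_{\cg^*}$, or that some directed walk in $\cg$ visits every node. Then, for every $N$, the power at $q$ of any test is at most its size.
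\item Let $\alpha>1$. There are tests, not depending on $q$, whose size tends to $0$ as $N\to\infty$ and whose power at $q$ tends to $1$ in both of the following cases: $\cg$ is as in Theorem~\ref{thm:main}(ii) and $q$ lies in a certain open dense subset of $\cd$; or $q\in\cp_\ch\setminus\cp_\cg$ for a DAG $\ch$ that contains $\cg$.
\end{enumerate}
\end{corollary}

Our second theorem describes the constraints that hold with no smoothness at all. Choose one node, called a \emph{root}, from each strongly connected component of $\cg$ that receives no edge from outside. Let $\rho(i)$ be the nonempty set of roots in $\An(i)$. Let $\cn_\cg$ be the set of laws of random vectors of the form
\begin{equation}\label{eq:latent}
X_i=g_i\big(Z_r:r\in\rho(i)\big),\qquad i\in V,
\end{equation}
where the $g_i$ are measurable and the $Z_r$ are independent and uniform on $[0,1]$. Let $\ci_\cg$ be the set of all laws on $\rr^n$ that satisfy the conditional independence relations of \cite[Theorem 1.2]{Boege}.

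\begin{theorem}\label{thm:weak}
For every directed graph $\cg$, the sets $\cp_\cg$, $\cp_\cg^+$ and $\cn_\cg$ have the same closure under weak convergence of probability measures. Two graphs on $V$ give the same closure if and only if they have the same trek graph. The closure equals $\ci_\cg$ if and only if $\hatg$ has no induced path on four nodes.
\end{theorem}

For instance, the trek graph of $1\to2\leftarrow3\to4\leftarrow5$ contains the induced path $1,2,4,5$. All its stationary distributions satisfy the Bell inequality \eqref{eq:bell} below, which does not follow from conditional independence.

\begin{remark}[Relation to identifiability]
For linear drifts, Dettling et al.\ \cite{Dettling} showed that the drift is identifiable when the graph has no $2$-cycles. Am\'endola et al.\ \cite{Amendola} characterized model equivalence of DAGs and found, for example, that the path $1\to2\to3$ can be distinguished from its reversal. For nonlinear drifts, Schwank and Drton proved identifiability and consistent estimation on a known DAG \cite{SD1}. They also proved identifiability on a known graph without $2$-cycles under a concavity condition, and asked whether knowledge of the graph can be relaxed \cite{SD2}. These identifiability results concern exactly known densities. Theorem~\ref{thm:main} shows how accurately the density must be known before it carries information on direct effects. To our knowledge, the closures of the nonlinear models have not been studied before.
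\end{remark}

\begin{remark}[Relation to structural equation models]
Without regularity assumptions, conditional independence is not preserved under weak limits and cannot be tested \cite{ShahPeters,Boeken}. It is, however, preserved under convergence in total variation \cite{Lauritzen}. Hence the model of a Bayesian network is closed in every norm $\nm{\cdot}{\alpha}$, and Theorem~\ref{thm:main}(i) has no counterpart for it. The models $\cn_\cg$ and their Bell inequalities are familiar from latent variable modeling \cite{Fritz,EvansR}. What is new in Theorem~\ref{thm:weak} is that they describe the limits of stationary diffusions.
\end{remark}

\begin{remark}[Scope]
Part (i) of Theorem~\ref{thm:main} uses drifts with large Lipschitz constants, as the model of \cite{Boege} permits; the smoothness classes in Corollary~\ref{cor:test} restrict the density and not the drift. We do not describe the $\nm{\cdot}{\alpha}$-closure explicitly for graphs without a walk through all nodes, and we leave open the testing problem at $\alpha=1$.
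\end{remark}

Section~\ref{sec:prelim} collects estimates for stationary densities. Section~\ref{sec:flex} proves part (i) of Theorem~\ref{thm:main}. Section~\ref{sec:rigid} proves parts (ii) and (iii) and Corollary~\ref{cor:test}. Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}. The proofs of two technical lemmas are given in the appendix.

\section{Stationary Densities and Uniform Estimates}\label{sec:prelim}

This section recalls standard facts on the Fokker--Planck equation and states the compactness lemma on which our approximations rest.

\begin{convention}
Multiplying each $x_i$ by $(2/c_{ii})^{1/2}$ preserves sparsity and regularity of drifts and replaces our norms by equivalent ones. When dealing with $\cp_\cg$ we therefore take $C=2I$, so that $\cl=\Delta+f\cdot\nabla$. The letter $K$ denotes positive constants that may change from line to line. We write $U=e^{\jx}$. Each derivative of $U$ is bounded by a constant times $U$.
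\end{convention}

\subsection{The Fokker--Planck Equation}

A probability density $p$ is \emph{stationary} for an operator $\mathcal A$ if $\int(\mathcal A\phi)\,p\dd x=0$ for all $\phi\in C_c^\infty(\rr^n)$. We use the following facts; see \cite{BKRS,Huang} and \cite[Chapter 4]{Khas}. A stationary density for the generator of \eqref{eq:sde} with Lipschitz drift is positive and lies in $W^{2,r}_{\rm loc}$ for all $r<\infty$, hence in $C^1$. Stationary densities of elliptic operators with smooth coefficients are smooth. For a compatible drift the stationary density is unique, and the law of $\mathbb{X}(t)$ converges to it from every starting point.

A set $V'\subseteq V$ is \emph{ancestral} if it contains the parents of all its elements. The equations for $\mathbb{X}_{V'}$ then form a closed system, and the marginal $p_{V'}$ is stationary for this system.

\begin{lemma}\label{lem:moment}
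Let $p$ be stationary for a second-order elliptic operator $\mathcal A$ with smooth coefficients and no term of order zero. Let $\widetilde U$ be smooth, tend to $\infty$ as $|x|\to\infty$, and satisfy $\mathcal A\widetilde U\le(K-\jx/2)U$. Then $\int Up\dd x\le K'$, where $K'$ depends only on $K$.
\end{lemma}

\begin{proof}
We have $\mathcal A\widetilde U\le K'-U$ for a suitable $K'>0$. Let $\zeta$ be smooth and concave, with $\zeta'=1$ on $(-\infty,t]$ and $\zeta=0$ on $[t+1,\infty)$. Then $\zeta(\widetilde U)\in C_c^\infty$ and $\mathcal A\zeta(\widetilde U)\le\zeta'(\widetilde U)\mathcal A\widetilde U$. Integrating against $p$ gives $\int\zeta'(\widetilde U)Up\dd x\le K'$. Now let $t\to\infty$.
\end{proof}

For a regular drift $f=-x+b$, the inequality $-x\cdot\nabla\jx\le1-\jx$ gives
\begin{equation}\label{eq:lyap}
\cl U\le(K-\jx)U,
\end{equation}
with $K$ depending only on $n$ and $\|b\|_\infty$.

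\subsection{Compactness}

The next lemma assumes no bound on the derivatives of the coefficients. It is proved in Appendix~\ref{app:compact}.

\begin{lemma}\label{lem:compact}
For each $\alpha\in[0,1)$ there is $\delta=\delta(n,\alpha)>0$ with the following property. For any $K$, the smooth probability densities $p$ with $\int Up\dd x\le K$ that solve an equation
\[
\dv(A\nabla p-\beta p)=0,\qquad |A-I|\le\delta,\quad|\beta|\le K\jx,
\]
form a relatively compact set for $\nm{\cdot}{\alpha}$. The matrix field $A$ need not be symmetric. Moreover, the stationary density of a regular drift belongs to $\cd$.
\end{lemma}

\begin{corollary}\label{cor:cont}
Let $f^\nu=-x+b^\nu$ be regular drifts with $\sup_\nu\|b^\nu\|_\infty<\infty$ that converge locally uniformly to a regular drift $f$. Then the stationary densities satisfy $\nm{p^\nu-p}{\alpha}\to0$ for every $\alpha<1$.
\end{corollary}

\begin{proof}
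By \eqref{eq:lyap} and Lemmas~\ref{lem:moment} and~\ref{lem:compact}, with $A=I$, the sequence is relatively compact. Each limit point is a stationary density for $f$ and hence equals $p$.
\end{proof}

\section{Flexibility Below One Derivative}\label{sec:flex}

In this section we fix $\alpha\in[0,1)$ and prove Theorem~\ref{thm:main}(i).

\subsection{Outline of the Proof}

We first show that two edges $i\to j\to k$ can imitate the edge $i\to k$, using the oscillating drifts of Example~\ref{ex:path}. These drifts have size $\eta\lambda$, so standard estimates are not uniform in $\lambda$. The key observation is that the large term can be rewritten as an antisymmetric perturbation of the diffusion matrix of size $\eta$, to which Lemma~\ref{lem:compact} applies. We identify the limit $\lambda\to\infty$ by the perturbed test function method of homogenization theory \cite{BLP,EvansL}. The limit contains an unwanted diffusion term of size $\eta^2$, which we remove by letting $\eta\to0$. Repeating this step produces the transitive closure. It then remains to treat complete DAGs.

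\subsection{Relaying an Edge}

\begin{proposition}\label{prop:relay}
Let $i,j,k$ be distinct nodes with $i\to j\to k$ in $\cg$, and let $\cg'$ be obtained by adding the missing edge $i\to k$. Then $\cp_{\cg'}$ lies in the $\nm{\cdot}{\alpha}$-closure of $\cp_\cg$.
\end{proposition}

\begin{proof}
Let $f=-x+b$ be regular and $\cg'$-sparse, with generator $\cl$ and stationary density $p$. Parent sets refer to $\cg$.

\emph{Step 1: separation of variables.} Using products of fine partitions of unity in $x_i$ and in $x_{\Pa(k)}$, we can approximate $b_k$ locally uniformly, without increasing its supremum norm, by finite sums
\begin{equation}\label{eq:sep}
\sum_{l=1}^{t}a_l(x_i)\,g_l(x_{\Pa(k)}),\qquad a_l\in C_c^\infty(\rr),\quad g_l\in C_c^\infty(\rr^{\Pa(k)}).
\end{equation}
By Corollary~\ref{cor:cont} we may assume that $b_k$ equals \eqref{eq:sep}. Let $f^0$ be $f$ with its $k$th component replaced by $-x_k$. This drift is regular and $\cg$-sparse; let $\cl_0$ be its generator. With $D_l=g_l\partial_k$ we have $\cl=\cl_0+\sum_la_lD_l$.

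\emph{Step 2: the oscillating drift.} For $\eta\in(0,1)$ and $\lambda\ge1$, put $\sn_l=\sin(l\lambda x_j)$ and $\cs_l=\cos(l\lambda x_j)$, and define
\[
\cl^{\eta,\lambda}=\cl_0-\frac2\eta\sum_la_l\sn_l\,\partial_j+\eta\lambda\sum_ll\,\cs_lD_l .
\]
This is the generator of a regular drift, which is $\cg$-sparse because $i\in\Pa(j)$ and $j\in\Pa(k)$. Let $p^{\eta,\lambda}\in\cp_\cg$ be its stationary density.

Since $\sn_l$ depends only on $x_j$, every smooth function $h$ satisfies
\[
l\lambda\,\cs_l\,\partial_kh=\partial_j(\sn_l\partial_kh)-\partial_k(\sn_l\partial_jh).
\]
We apply this with $h=g_lp^{\eta,\lambda}$. The Fokker--Planck equation becomes $\dv(A\nabla p^{\eta,\lambda}-\beta p^{\eta,\lambda})=0$, where
\begin{align*}
A&=I+\eta\sum_l\sn_lg_l\,(e_ke_j^T-e_je_k^T),\\
\beta&=f^0-\frac2\eta\sum_la_l\sn_l\,e_j+\eta\sum_l\sn_l\big((\partial_kg_l)e_j-(\partial_jg_l)e_k\big).
\end{align*}
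Fix $\eta$ so small that $\eta\sum_l\|g_l\|_\infty\le\delta$, with $\delta$ from Lemma~\ref{lem:compact}. Then $|A-I|\le\delta$ and $|\beta|\le K\jx$. Here and in Step 3, constants may depend on $\eta$ but not on $\lambda$.

\emph{Step 3: the limit $\lambda\to\infty$.} For a smooth function $\phi$, set
\[
\phi^\lambda=\phi+\frac\eta\lambda\sum_m\frac{\cs_m}{m}D_m\phi .
\]
When $\cl^{\eta,\lambda}$ is applied to $\phi^\lambda$, the term $\eta\lambda\sum_ll\,\cs_lD_l\phi$ cancels against the term in which $\Delta$ falls entirely on $\cs_m$. What remains is the exact identity
\begin{equation}\label{eq:ptf}
\begin{aligned}
\cl^{\eta,\lambda}\phi^\lambda={}&\cl_0\phi+2\sum_{l,m}a_l\sn_l\sn_mD_m\phi+\eta^2\sum_{l,m}\frac lm\,\cs_l\cs_mD_lD_m\phi\\
&-\sum_m\sn_m\Big(2\eta\,\partial_jD_m\phi+\eta f_j^0D_m\phi+\frac2\eta a_m\partial_j\phi\Big)\\
&+\frac1\lambda\sum_m\frac{\cs_m}m\Big(\eta\,\cl_0D_m\phi-2\sum_la_l\sn_l\,\partial_jD_m\phi\Big).
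\end{aligned}
\end{equation}

Take first $\phi=U$. The product $f_j^0g_m$ is bounded, because $g_m$ has compact support in $x_j$. Hence the sums in the first two lines of \eqref{eq:ptf} are bounded by $KU$, and the last line is bounded by $K\jx U/\lambda$. By \eqref{eq:lyap}, for all large $\lambda$,
\[
U^\lambda\ge U/2,\qquad\cl^{\eta,\lambda}U^\lambda\le(K-\jx/2)U .
\]
Lemmas~\ref{lem:moment} and~\ref{lem:compact} now give a sequence $\lambda\to\infty$ along which $p^{\eta,\lambda}$ converges in $\nm{\cdot}{\alpha}$ to a probability density $p^\eta$.

Next take $\phi\in C_c^\infty$. Each of $\sn_l\sn_m$ and $\cs_l\cs_m$ equals $\frac12\delta_{lm}$ plus a combination of cosines of nonzero integer multiples of $\lambda x_j$. We integrate \eqref{eq:ptf} against $p^{\eta,\lambda}$, which gives zero, and let $\lambda\to\infty$. By uniform convergence of the densities and the Riemann--Lebesgue lemma, all oscillating terms vanish in the limit. Thus $p^\eta$ is stationary for
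\[
\cl^\eta=\cl_0+\sum_la_lD_l+\frac{\eta^2}2\sum_lD_l^2=\cl+\frac{\eta^2}2\sum_lD_l^2 .
\]

\emph{Step 4: the limit $\eta\to0$.} The density $p^\eta$ is smooth and solves $\dv(A\nabla p^\eta-\beta p^\eta)=0$ with
\[
A=I+\frac{\eta^2}2\sum_lg_l^2\,e_ke_k^T,\qquad\beta=f-\frac{\eta^2}2\sum_lg_l(\partial_kg_l)\,e_k .
\]
Also $\cl^\eta U\le(K-\jx)U$ with $K$ independent of $\eta$. By the same two lemmas, the $p^\eta$ with $\eta$ small form a relatively compact set. Every limit point as $\eta\to0$ is stationary for $\cl$, so $\nm{p^\eta-p}{\alpha}\to0$. Each $p^\eta$ is a limit of elements of $\cp_\cg$, and therefore so is $p$.
\end{proof}

\subsection{Complete Acyclic Graphs}

Schwank and Drton \cite{SD1} showed that a complete DAG generates every sufficiently smooth density. We need the following variant, in which the drift is regular. Its proof is in Appendix~\ref{app:complete}.

\begin{lemma}\label{lem:complete}
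Let $\mathcal K$ be a complete DAG, let $q\in C_c^\infty(\rr^n)$ be a probability density, and let $\gamma$ be the standard Gaussian density. Then $(1-\varepsilon)q+\varepsilon\gamma\in\cp_{\mathcal K}$ for every $\varepsilon\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Clearly $\cp_\cg\subseteq\cp_{\cg^*}$. The graph $\cg^*$ arises from $\cg$ by finitely many steps as in Proposition~\ref{prop:relay}, so the closures agree. If a directed walk visits every node, order the nodes by their first visit. Then $\cg^*$ contains the complete DAG with this order. The densities in Lemma~\ref{lem:complete} are dense in $\cd$, which gives the second claim.
\end{proof}

\section{Rigidity at One Derivative}\label{sec:rigid}

We now show that the approximation of Section~\ref{sec:flex} is impossible in $C^1$. The difficulty is that the Fokker--Planck equation contains second derivatives of the density, and that we have no a priori bound on the drifts.

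We write $p^\nu\rightsquigarrow q$ if $\sup_\nu\nm{p^\nu}{1}<\infty$ and $p^\nu\to q$ in $C^1_{\rm loc}(\rr^n)$. This is implied by convergence in $\nm{\cdot}{1}$. By dominated convergence, it implies that all marginals converge in $C^1_{\rm loc}$.

\subsection{The Fokker--Planck Equation on a Grid}\label{sec:grid}

Assume in this subsection that $\Pa(i)\ne V$ for all $i$; in particular $n\ge2$. Let $T=\{1,\dots,4n\}$ and $S=T^n\subset\rr^n$. Let $\mathcal W\subset\rr^S$ be spanned by the functions on $S$ that are constant in at least one coordinate, and let $\pi:\rr^S\to\rr^S/\mathcal W$ be the quotient map. For a positive smooth function $q$ and $x\in\rr^n$, let $\Gamma_q(x)$ be the linear map that sends a vector
\[
\big((y_{i,t})_{i\in V,\ t\in T^{\Pa(i)}},\ (\kappa_i)_{i\in V}\big)
\]
to the image under $\pi$ of the function
\[
s\longmapsto\sum_iy_{i,s_{\Pa(i)}}\,\frac{\partial_iq}{q}(x+s)-\sum_i\kappa_i\,\frac{\partial_i^2q}{q}(x+s).
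\]
We call $q$ \emph{nondegenerate} if $\Gamma_q(0)$ is injective.

\begin{lemma}\label{lem:generic}
For every positive smooth $q$ there is a sequence $h^\nu\to0$ in $C_c^\infty(\rr^n)$, with supports in a fixed compact set and $\int h^\nu\dd x=0$, such that each $q+h^\nu$ is nondegenerate.
\end{lemma}

\begin{proof}
The entries of $\Gamma_q(0)$ are linear in the numbers $(\partial_iq/q)(s)$ and $(\partial_i^2q/q)(s)$, for $i\in V$ and $s\in S$. These numbers can be varied independently by perturbations of the stated kind that vanish on $S$. It therefore suffices to find one choice of them for which $\Gamma_q(0)$ is injective, since then some maximal minor is a nonzero polynomial.

The column $(i,t)$ is an arbitrary vector in $\pi(\rr^{F})$, where $F=\{s\in S:s_{\Pa(i)}=t\}$. The column of $\kappa_i$ is an arbitrary vector in $\pi(\rr^F)$ with $F=S$. Different columns involve different numbers. By Rado's theorem \cite{Rado}, one can choose linearly independent vectors, one from each of finitely many subspaces, provided that any $m$ of these subspaces span a space of dimension at least $m$.

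Take $m$ columns and let $Y\subseteq S$ be the union of their sets $F$. We claim that $|Y|\ge2m$. If one of the columns belongs to some $\kappa_i$, then $|Y|=(4n)^n$, while the total number of columns is at most $2n(4n)^{n-1}$. Otherwise at least $m/n$ of the columns share the same $i$. Their sets $F$ are disjoint and have at least $4n$ points each, because $\Pa(i)\ne V$. This proves the claim.

The space $\rr^S/\mathcal W$ is the $n$th tensor power of $\rr^T$ modulo constants. Hence, for each $z\in S$, the unit vectors of the points $s$ with $s_l\ne z_l$ for all $l$ have linearly independent images under $\pi$. Averaging over $z$ gives
\[
\dim\pi(\rr^Y)\ge\Big(1-\frac1{4n}\Big)^n|Y|\ge\frac{|Y|}2\ge m.\qedhere
\]
\end{proof}

The next estimate is of div--curl type \cite{Murat}. As usual, $H^{-1}$ is the dual of $H_0^1$.

\begin{lemma}\label{lem:divcurl}
Let $B\subset\rr^n$ be a ball, $n\ge2$. For Lipschitz vector fields $f$ and functions $v\in C^1(\overline B)$,
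\[
\|f\cdot\nabla v\|_{H^{-1}(B)}\le K\|v\|_{C^1(\overline B)}\big(\|f\|_{H^{-1}(B)}+\|\dv f\|_{H^{-1}(B)}\big).
\]
\end{lemma}

\begin{proof}
Costabel and McIntosh \cite[Section 3]{CM} construct operators $T_1,T_2$ with the following properties. The operator $T_\ell$ maps $\ell$-forms with coefficients in $L^2(B)$, extended by zero, boundedly to $(\ell-1)$-forms with coefficients in $H_0^1(B)$. Moreover, $\omega=\mathrm dT_1\omega+T_2\mathrm d\omega$ for every $1$-form $\omega$ supported in $\overline B$.

Let $\psi\in C_c^\infty(B)$ and $\omega=\psi\,\mathrm dv$. Then $\mathrm d\omega=\mathrm d\psi\wedge\mathrm dv$ involves only first derivatives of $v$. So $\psi\nabla v=\nabla m+w$, where $m=T_1\omega$ and $w=T_2\mathrm d\omega$ have $H_0^1$-norm at most $K\|v\|_{C^1}\|\psi\|_{H^1}$. The claim follows from
\[
\int_B\psi\,f\cdot\nabla v\dd x=-\int_Bm\dv f\dd x+\int_Bf\cdot w\dd x.\qedhere
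\]
\end{proof}

\begin{proposition}\label{prop:local}
Let $q$ be nondegenerate. There are a bounded open set $\Omega$ and $\varepsilon>0$ with the following property. No positive $p\in C^1\cap W^{2,2}_{\rm loc}$ with $\|p-q\|_{C^1(\overline\Omega)}<\varepsilon$ solves
\begin{equation}\label{eq:fpk}
\sum_i\kappa_i\partial_i^2p=\dv(fp)
\end{equation}
for a $\cg$-sparse Lipschitz map $f$ and a constant vector $\kappa\ne0$.
\end{proposition}

\begin{proof}
Choose a ball $B$ around $0$, of radius less than $1/2$, such that $\Gamma_q(x)$ is injective for $x\in\overline B$. On $\overline B$ it has a left inverse that is smooth in $x$. Let $\Omega$ be the disjoint union of the balls $B+s$, $s\in S$, and write $\|\cdot\|_-$ for the norm of $H^{-1}(\Omega)$. The constants below do not depend on $p$, $f$ or $\kappa$.

Suppose that $p$ solves \eqref{eq:fpk}, and put $u=\log q$ and $v=\log p-u$. Dividing \eqref{eq:fpk} by $p$ gives, almost everywhere,
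\begin{equation}\label{eq:E}
\dv f+f\cdot\nabla u-\sum_i\kappa_i\frac{\partial_i^2q}q=E,
\end{equation}
where
\[
E=-f\cdot\nabla v+\sum_i\kappa_i\big(\partial_i^2v+2\,\partial_iu\,\partial_iv+(\partial_iv)^2\big)\in L^2(\Omega).
\]
Evaluate \eqref{eq:E} at the points $x+s$ for $s\in S$, and apply $\pi$. The function $s\mapsto(\partial_if_i)(x+s)$ depends only on $s_{\Pa(i)}$, so it lies in $\mathcal W$, and the divergence drops out. For almost every $x\in B$ we obtain
\[
\Gamma_q(x)\big(y(x),\kappa\big)=\pi\big(E(x+\cdot)\big),\qquad y_{i,s_{\Pa(i)}}(x)=f_i(x+s).
\]
Multiplication by a smooth function on $\overline B$ is bounded on $H^{-1}(B)$. Applying the left inverse therefore gives $\|f\|_-+|\kappa|\le K\|E\|_-$. Inserting this into \eqref{eq:E} yields
\begin{equation}\label{eq:lower}
\|f\|_-+\|\dv f\|_-+|\kappa|\le K\|E\|_- .
\end{equation}
On the other hand, $\|\partial_i^2v\|_-\le K\|v\|_{C^1(\overline\Omega)}$. If $\|v\|_{C^1(\overline\Omega)}\le1$, then Lemma~\ref{lem:divcurl}, applied on each ball, gives
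\begin{equation}\label{eq:upper}
\|E\|_-\le K\|v\|_{C^1(\overline\Omega)}\big(\|f\|_-+\|\dv f\|_-+|\kappa|\big).
\end{equation}
For $\varepsilon$ small, $\|v\|_{C^1(\overline\Omega)}$ is so small that \eqref{eq:lower} and \eqref{eq:upper} force $\kappa=0$.
\end{proof}

\subsection{Graphs with Feedback}\label{sec:feedback}

We return to general graphs.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first find a nonempty ancestral set $V'$ with $\Pa(i)\ne V'$ for all $i\in V'$. If $\Pa(i)\ne V$ for all $i$, take $V'=V$. Otherwise $\cg$ has no $2$-cycles, is not a complete DAG, and has a node $i$ with $\Pa(i)=V$. This node has no child other than itself. Hence $V\setminus\{i\}$ is ancestral, and it induces a graph without $2$-cycles that is not a complete DAG. We continue with this graph. A single node is a complete DAG, so the process stops at a set $V'$ of the required kind.

Apply Section~\ref{sec:grid} to the graph induced on $V'$. Let $\mathcal U$ be the set of $q\in\cd$ whose marginal $q_{V'}$ lies in one of the neighborhoods provided by Proposition~\ref{prop:local}. This set is open for $\nm{\cdot}{\alpha}$ when $\alpha\ge1$. It is also dense. Indeed, positive densities are dense in $\cd$. To a positive $q$ we may add $h^\nu(x_{V'})\chi(x_{V\setminus V'})$, where $h^\nu$ is given by Lemma~\ref{lem:generic} for $q_{V'}$, and $\chi$ is a smooth density with compact support.

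If $p\in\cp_\cg^+$, then $p_{V'}$ solves \eqref{eq:fpk} for the induced graph with $\kappa_i=c_{ii}/2$. By Proposition~\ref{prop:local},
\begin{equation}\label{eq:U}
\text{no $q\in\mathcal U$ is a $\rightsquigarrow$-limit of densities in $\cp_\cg^+$.}
\end{equation}
In particular, the open dense set $\mathcal U$ does not meet $\cp_\cg^+$.
\end{proof}

\subsection{Acyclic Graphs}

For DAGs we prove that the drift is a continuous function of the density and its gradient. We follow the induction along a topological order used for identifiability in \cite{SD1}. The new point is that no second derivative of the density is needed.

\begin{proposition}\label{prop:dag}
Let $f^\nu$ and $f$ be regular drifts that are sparse for a common DAG, with stationary densities $p^\nu$ and $p$. If $p^\nu\rightsquigarrow p$, then $f^\nu\to f$ in the sense of distributions.
\end{proposition}

\begin{proof}
Number the nodes so that $f_l$ and $f_l^\nu$ depend only on $x_{[l]}=(x_1,\dots,x_l)$, and write $p_l$ for the marginal density of $x_{[l]}$. Fix $m$ and a function $\theta\in C_c^\infty(\rr^m)$ supported in $[-L,L]^m$. We define functions $\phi_l$ of $x_{[l]}$ by downward recursion. Put
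\[
\phi_m=\int_{-\infty}^{x_m}\frac{\theta}{p_m}\dd x_m,
\]
and for $l<m$, with $\Psi_l=\phi_{l+1}+\dots+\phi_m$,
\[
\phi_l=-\int_{\rr^{n-l}}\Big(\int_{-\infty}^{x_l}\frac{p}{p_l}\,\partial_l\Psi_l\dd x_l\Big)\dd x_{l+1}\cdots\mathrm dx_n .
\]
Define $\phi_l^\nu$ in the same way from $p^\nu$.

By induction, $\Psi_l$ vanishes unless $x_{[l]}\in[-L,L]^l$. The function $\phi_l$ vanishes unless $x_{[l-1]}\in[-L,L]^{l-1}$ and $x_l\ge-L$, and it is constant in $x_l$ for $x_l\ge L$. We claim that $\phi_l$ and its gradient are bounded, and that $\phi_l^\nu\to\phi_l$ uniformly together with the gradients. This is clear for $l=m$. For the induction step, put $\varrho=p/p_l$. The derivative of the inner integral with respect to $x_l$ is $\varrho\,\partial_l\Psi_l$. For $j<l$, integration by parts gives
\[
\partial_j\int_{-\infty}^{x_l}\varrho\,\partial_l\Psi_l\dd x_l
=\varrho\,\partial_j\Psi_l+\int_{-\infty}^{x_l}\big(\partial_j\varrho\,\partial_l\Psi_l-\partial_l\varrho\,\partial_j\Psi_l\big)\dd x_l .
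\]
Only first derivatives of $\varrho$ and $\Psi_l$ occur. Now $\varrho^\nu=p^\nu/p_l^\nu$ converges to $\varrho$ in $C^1_{\rm loc}$. For $x_{[l]}\in[-L,L]^l$ we have $|\varrho^\nu|+|\nabla\varrho^\nu|\le K\jx^{-n-1}$, uniformly in $\nu$. The claim follows by dominated convergence.

Let $\phi=\phi_1+\dots+\phi_m$. By construction, $\int p\,\partial_l\phi\dd x_{l+1}\cdots\mathrm dx_n$ equals $\theta$ for $l=m$ and vanishes for $l\ne m$. We test the equation $\dv(\nabla p-fp)=0$ against $\phi$, which is allowed because $p\in\cd$. Since $f_l$ depends only on $x_{[l]}$, we get
\[
\int_{\rr^m}f_m\,\theta\dd x_{[m]}=\sum_l\int_{\rr^n}f_l\,(\partial_l\phi)\,p\dd x=\int_{\rr^n}\nabla\phi\cdot\nabla p\dd x .
\]
The same identity holds for $f^\nu$, $\phi^\nu$ and $p^\nu$, and its right-hand side converges by the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Suppose that $p^\nu\in\cp_\cg$ and $p^\nu\rightsquigarrow p$, where $p$ is the stationary density of $f$. The equations $\partial_jf_m^\nu=0$ for $j\notin\Pa_\cg(m)$ pass to the limit by Proposition~\ref{prop:dag}. Thus $f$ is $\cg$-sparse. The converse is trivial.
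\end{proof}

\subsection{Consequences for Testing}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
(a) By Theorem~\ref{thm:main}(i) there are $p^\nu\in\cp_\cg$ with $\nm{p^\nu-q}{\alpha}\to0$. They belong to $H_0$ for large $\nu$, and $(p^\nu)^{\otimes N}\to q^{\otimes N}$ in total variation. So the rejection probability at $q$ is a limit of rejection probabilities under $H_0$.

(b) Let $d$ be the bounded Lipschitz metric, which metrizes weak convergence, and let $P_N$ be the empirical measure. The family $H_0$ is tight. Cutting a large compact set into finitely many small cells shows that $e_N=\sup_{p\in H_0}\ee_p\,d(P_N,p)\to0$. Reject when $d(P_N,H_0)>\sqrt{e_N}$. By Markov's inequality the size is at most $\sqrt{e_N}$, and the power tends to $1$ at every $q$ with $d(q,H_0)>0$.

If $d(q,H_0)=0$, then some sequence $p^\nu\in H_0$ converges weakly to $q$. Since $\alpha>1$, the Arzel\`a--Ascoli theorem gives $p^\nu\rightsquigarrow q$. This is impossible for $q\in\mathcal U$ by \eqref{eq:U}. It is impossible for $q\in\cp_\ch\setminus\cp_\cg$ by the proof of Theorem~\ref{thm:main}(iii).
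\end{proof}

\section{Weak Limits and the Trek Graph}\label{sec:weak}

This section proves Theorem~\ref{thm:weak}. Closures now refer to weak convergence, and $R$ is the set of roots. Note that $\rho(r)=\{r\}$ for $r\in R$, and that two nodes $i,j$ are adjacent in $\hatg$ exactly when $\rho(i)\cap\rho(j)\ne\emptyset$.

\subsection{The Latent Variable Model}

The second half of the next proof stores latent variables in the fine digits of the roots. This device is familiar from examples on conditional independence \cite{ShahPeters}.

\begin{proposition}\label{prop:latent}
The sets $\cp_\cg$, $\cp_\cg^+$ and $\cn_\cg$ have the same closure.
\end{proposition}

\begin{proof}
Let $f$ be $\cg$-compatible and solve \eqref{eq:sde} from $\mathbb{X}(0)=0$. Since $\An(i)$ is ancestral, $\mathbb{X}_i(t)$ is a measurable function of the paths $\mathbb{W}_j$ with $j\in\An(i)$. Assign each node $j$ to one root in $\rho(j)$, and generate all paths assigned to $r$ from a single uniform variable $Z_r$. As $\rho(j)\subseteq\rho(i)$ for $j\in\An(i)$, the law of $\mathbb{X}(t)$ lies in $\cn_\cg$. Letting $t\to\infty$ shows that $\cp_\cg^+\subseteq\overline{\cn_\cg}$.

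By Theorem~\ref{thm:main}(i), it remains to prove $\cn_\cg\subseteq\overline{\cp_{\cg^*}}$. Let $X$ be as in \eqref{eq:latent}. Approximating the $g_i$ by step functions on a common grid, we may assume that each $Z_r$ takes finitely many values. After a small perturbation, $g_r$ is injective on these values for each $r\in R$. Then the $X_r$, $r\in R$, are independent, and
\begin{equation}\label{eq:h}
X_i=h_i(X_{\rho(i)})\quad\text{for }i\notin R,\qquad\text{with some }h_i\in C_c^\infty(\rr^{\rho(i)}).
\end{equation}
By Lemma~\ref{lem:complete} in dimension one, the law of $X_r$ is a weak limit of stationary densities of regular drifts on $\rr$. Since the $h_i$ are continuous, we may assume that $X_r$ itself has the stationary density of such a drift $f_r(x_r)$, and that \eqref{eq:h} still holds.

Complete these components to a regular $\cg^*$-sparse drift by setting
\[
f_i=-x_i-\lambda\tanh y_i,\qquad y_i=x_i-h_i(x_{\rho(i)}),\qquad i\notin R .
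\]
Under its stationary law, the roots have the same joint law as $X_R$. Moreover,
\begin{align*}
\cl\log\cosh y_i&=\big(-y_i-h_i-\lambda\tanh y_i-\cl h_i\big)\tanh y_i+\frac{1+|\nabla h_i|^2}{\cosh^2y_i}\\
&\le K-\lambda\tanh^2y_i,
\end{align*}
where $K$ does not depend on $\lambda$, because $h_i$ involves only the roots. The left-hand side has stationary mean zero, so the stationary mean of $\tanh^2y_i$ is at most $K/\lambda$. Thus $y_i\to0$ in probability as $\lambda\to\infty$, and the stationary laws converge to the law of $X$.
\end{proof}

\subsection{Conditional Independence and Bell Inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The first claim is Proposition~\ref{prop:latent}.

For the second claim, we use a description of the sources of a graph through its marginal independence graph; compare \cite{DMMS}. The model $\cn_\cg$ depends only on the family of sets $\{i:r\in\rho(i)\}$, $r\in R$. If $\rho(v)=\{r\}$, then this set is the closed neighborhood of $v$ in $\hatg$, and it is a clique. If $|\rho(v)|\ge2$, the closed neighborhood of $v$ contains two roots, which are not adjacent. So the family consists of those closed neighborhoods in $\hatg$ that are cliques, and $\hatg$ determines $\cn_\cg$. Conversely, $X_i\indep X_j$ holds throughout $\overline{\cn_\cg}$ if and only if $\rho(i)\cap\rho(j)=\emptyset$. So the closure determines $\hatg$.

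For the third claim, recall from \cite[Section 2.3]{Boege} that a law lies in $\ci_\cg$ if and only if $X_I\indep X_J$ for all disjoint sets $I,J$ that are not joined by an edge of $\hatg$. Hence $\ci_\cg$ is closed and contains $\cn_\cg$. Say that $\rho(i)$ and $\rho(j)$ \emph{cross} if they intersect and neither contains the other. In that case, roots $a\in\rho(i)\setminus\rho(j)$ and $c\in\rho(j)\setminus\rho(i)$ give an induced path $a,i,j,c$ in $\hatg$. Conversely, the sets of the two middle nodes of any induced path on four nodes cross.

Suppose that no two sets cross, and let $X$ have a law in $\ci_\cg$. For $\sigma$ equal to $R$ or to one of the sets $\rho(i)$, let $V_\sigma=\{i:\rho(i)\subseteq\sigma\}$. We show by induction on $|\sigma|$ that the law of $X_{V_\sigma}$ has a representation \eqref{eq:latent}. The maximal sets $\sigma_1,\dots,\sigma_t$ of the form $\rho(i)\subsetneq\sigma$ are disjoint. So no edge of $\hatg$ joins two of the sets $V_{\sigma_1},\dots,V_{\sigma_t}$, and the corresponding subvectors of $X$ are mutually independent. Their representations use disjoint sets of roots and can be combined. The remaining nodes of $V_\sigma$ have $\rho(i)=\sigma$. We generate them from their conditional law by means of a further uniform variable, which we absorb into one $Z_r$ with $r\in\sigma$. The case $\sigma=R$ gives $\ci_\cg=\cn_\cg$.

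Finally, suppose that $\rho(i)$ and $\rho(j)$ cross, and choose roots $a,c$ as above. Let $\xi_0,\xi_1,\omega_0,\omega_1$ be nonnegative bounded continuous functions with $\ee\,\xi_u(X_a)=\ee\,\omega_v(X_c)=1$, and let $\tau$ be continuous with $|\tau|\le1$. We claim that every law in $\overline{\cn_\cg}$ satisfies the Clauser--Horne--Shimony--Holt inequality \cite{CHSH}
\begin{equation}\label{eq:bell}
\sum_{u,v\in\{0,1\}}(-1)^{uv}\,\ee\big[\xi_u(X_a)\,\omega_v(X_c)\,\tau(X_i)\,\tau(X_j)\big]\le2 .
\end{equation}
For a law in $\cn_\cg$, condition on all $Z_r$ with $r\ne a,c$. Then $(X_a,X_i)$ is a function of $Z_a$ and $(X_c,X_j)$ is a function of $Z_c$. The conditional expectation of the $(u,v)$ term therefore factors as $A_uB_v$ with $|A_u|,|B_v|\le1$. Moreover,
\[
A_0(B_0+B_1)+A_1(B_0-B_1)\le|B_0+B_1|+|B_0-B_1|\le2 .
\]
The inequality passes to weak limits after renormalizing $\xi_u$ and $\omega_v$.

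Now consider the Popescu--Rohrlich law \cite{PR}. Let $X_a,X_c$ be uniform on $\{0,1\}$ and $X_i$ uniform on $\{-1,1\}$, all independent. Put $X_j=(-1)^{X_aX_c}X_i$, and set the other coordinates to $0$. Then $X_a\indep(X_j,X_c)$ and $(X_a,X_i)\indep X_c$, so this law lies in $\ci_\cg$. Choose $\xi_u=\omega_u$ with value $2$ at $u$ and value $0$ at $1-u$, and choose $\tau$ with $\tau(\pm1)=\pm1$. The left-hand side of \eqref{eq:bell} is then $4$. Hence $\overline{\cn_\cg}\ne\ci_\cg$.
\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:compact}}\label{app:compact}

Write $B_t$ for the ball of radius $t$ around $0$. We use two classical interior estimates. Neither requires $A$ to be symmetric or continuous.
\begin{enumerate}[label=(\alph*),itemsep=0.3em]
\item \emph{Harnack's inequality} \cite[Theorem 8.20]{GT}. Let $u\ge0$ be a weak solution of $\dv(A\nabla u-\beta u)=0$ in $B_8$, with $|A-I|\le\frac12$ and $\beta$ bounded. Then $\sup_{B_2}u\le K\inf_{B_2}u$, where $K$ depends only on $n$ and $\|\beta\|_\infty$.
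\item \emph{Meyers' estimate} \cite{Meyers}. For each $r\in[2,\infty)$ there are $\delta\in(0,\frac12]$ and $K$, depending only on $n$ and $r$, with the following property. If $|A-I|\le\delta$ and $u\in H^1(B_2)$ solves $\dv(A\nabla u)=\dv F$, then
\[
\|\nabla u\|_{L^r(B_1)}\le K\big(\|u\|_{L^2(B_2)}+\|F\|_{L^r(B_2)}\big).
\]
\end{enumerate}
Choose $r\ge2$ with $\alpha'=1-n/r>\alpha$, and take $\delta$ from (b). For $x_0\in\rr^n$, put $u(y)=p(x_0+y/\langle x_0\rangle)$. On $B_8$ this function solves an equation of the same form as $p$, with a first-order coefficient $\tilde\beta$ that is bounded independently of $x_0$. By (a) and the moment bound,
\[
\sup_{B_2}u\le K\int_{B_2}u\dd y\le K\langle x_0\rangle^ne^{-\langle x_0\rangle}.
\]
By (b) with $F=\tilde\beta u$ and Morrey's inequality, $\|u\|_{C^{\alpha'}(B_1)}$ obeys the same bound. Undoing the scaling costs a factor of at most $\langle x_0\rangle$. For pairs of points that do not lie in a common ball of this kind, the supremum bound controls the H\"older quotient at the cost of a similar factor. Hence $e^{\jx/2}p$ is bounded in $C^{\alpha'}(\rr^n)$, uniformly over the family. The Arzel\`a--Ascoli theorem gives relative compactness for $\nm{\cdot}{\alpha}$.

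Now let $p$ be the stationary density of a regular drift. The moment bound holds by \eqref{eq:lyap} and Lemma~\ref{lem:moment}. In the rescaled equation, $A=I$ and every derivative of $\tilde\beta$ is bounded independently of $x_0$. Interior Schauder estimates then bound each derivative of $p$ by a polynomial in $\jx$ times $e^{-\jx}$. Thus $p\in\cd$. \qed

\subsection{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

Number the nodes so that $\Pa(l)=[l]$. Let $p=(1-\varepsilon)q+\varepsilon\gamma$, and let $p_m$ be its marginal on $\rr^m$. We write $\gamma$ for the standard Gaussian density in any dimension. By induction on $m$ we construct smooth functions $b_m(x_{[m]})$, bounded together with each of their derivatives, such that
\begin{equation}\label{eq:ind}
\dv(\nabla p_m+xp_m)=\sum_{l\le m}\partial_l(b_lp_m)\quad\text{on }\rr^m.
\end{equation}
For $m=n$ this is the Fokker--Planck equation for the drift $-x+b$, which proves the lemma.

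Given $b_1,\dots,b_{m-1}$, let
\[
h=\dv(\nabla p_m+xp_m)-\sum_{l<m}\partial_l(b_lp_m).
\]
The induction hypothesis gives $\int h\dd x_m=0$; for $m=1$ this is immediate. Since $\nabla\gamma+x\gamma=0$, we can write $h=h_0+k(x_{[m-1]})\gamma(x_m)$ with $h_0\in C_c^\infty(\rr^m)$ and $k$ smooth. It follows that $k=-\int h_0\dd x_m$ has compact support in $\rr^{m-1}$. Define
\[
b_m=\frac1{p_m}\int_{-\infty}^{x_m}h\dd x_m .
\]
Then \eqref{eq:ind} holds. The function $b_m$ is smooth and vanishes for $x_{[m-1]}$ outside a compact set. For large $|x_m|$ we have $p_m=\varepsilon\gamma$ and $h=k\gamma(x_m)$, so that
\[
b_m=-\operatorname{sgn}(x_m)\,\frac{k(x_{[m-1]})}{\varepsilon\gamma(x_{[m-1]})}\int_0^\infty e^{-|x_m|t-t^2/2}\dd t .
\]
The integral and each of its derivatives are bounded for $|x_m|\ge1$. Hence $b_m$ has the required bounds. \qed

\end{document}
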